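\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\FSYN}{\mathcal{FS}\mathrm{yn}}
\newcommand{\FET}{\mathcal{FE}\mathrm{t}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ornt}{\mathrm{or}}
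\newcommand{\lci}{\mathrm{lci}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Lhtp}{L_{\A^1}}
\newcommand{\Lzar}{L_{\mathrm{zar}}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator*{\colim}{colim}
\let\phi\varphi

\title[Infinite loop spaces without the plus construction]{The infinite loop spaces of algebraic cobordism\\ and the motivic sphere, without the plus construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Elmanto, Hoyois, Khan, Sosnilo, and Yakerson described the infinite loop spaces of $\MGL$, $\MSL$, and the motivic sphere over a field as plus constructions of stabilized moduli of finite syntomic schemes. We give a short proof of their theorem that treats the three spectra and all fields at once. It also shows that the plus construction can be omitted in characteristic zero, a point they left open.
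\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$. Finite syntomic schemes form a moduli stack $\FSYN$, which is a presheaf of commutative monoids under disjoint union. By a theorem of Elmanto, Hoyois, Khan, Sosnilo, and Yakerson \cite[Corollary 3.4.2(i)]{EHKSY3}, its group completion computes the infinite loop space of algebraic cobordism:
\begin{equation}\label{eq:input-MGL}
\Omega^\infty_\T\MGL\simeq \Lzar\Lhtp\FSYN^\gp
\end{equation}
as presheaves on $\Sm_k$. Here $\Lzar$ is Zariski sheafification and $(\Lhtp\sF)(X)=\lvert\sF(X\times\A^\bullet)\rvert$.

With Bachmann, the same authors then traded the group completion for a stabilization. Let $\FSYN_d$ be the degree $d$ part of $\FSYN$, and let $\FSYN_\infty=\colim_d\FSYN_d$, where the transition maps add a disjoint point. Their main theorem \cite[Theorem 1.1]{BEHKSY} provides equivalences
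\[
\Omega^\infty_\T\MGL\simeq \Lmot(\Z\times\FSYN_\infty)^+,
\qquad
(\Omega^\infty_\T\MGL)(k)\simeq\Z\times(\Lhtp\FSYN_\infty)(k)^+,
\]
where $\Lmot$ is motivic localization, and asserts that Quillen's plus construction can be dropped if $\operatorname{char}k>0$. Whether it can be dropped in characteristic zero is left open in \cite[Remark 1.3]{BEHKSY}. The purpose of this note is to give a simpler proof, in which the plus construction never arises.

\begin{thm}\label{thm:MGL}
Over any field $k$, there are equivalences
\begin{gather*}
\Omega^\infty_\T\MGL\simeq \Lzar\Lhtp(\Z\times\FSYN_\infty)\simeq \Lmot(\Z\times\FSYN_\infty),\\
(\Omega^\infty_\T\MGL)(k)\simeq\Z\times(\Lhtp\FSYN_\infty)(k).
\end{gather*}
\end{thm}

The same argument covers the sphere spectrum $\1$ and $\MSL$. Let $Z\to S$ be finite syntomic, with cotangent complex $\sL_{Z/S}$. A \emph{framing} is a path $\sL_{Z/S}\simeq0$ in the $K$-theory space $K(Z)$, and an \emph{orientation} is an isomorphism $\det\sL_{Z/S}\simeq\sO_Z$. The corresponding moduli stacks $\FSYN^\fr$ and $\FSYN^\ornt$ satisfy
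\begin{equation}\label{eq:input-fr}
\Omega^\infty_\T\1\simeq\Lzar\Lhtp\FSYN^{\fr,\gp},
\qquad
\Omega^\infty_\T\MSL\simeq\Lzar\Lhtp\FSYN^{\ornt,\gp}
\end{equation}
on $\Sm_k$, by \cite[Theorem 3.5.18]{EHKSY1} and \cite[Corollary 3.4.4(i)]{EHKSY3}. Let $\langle\pm1\rangle$ be a single point framed by the class of $\pm1$ in $K_1$, and let $h=\langle1\rangle+\langle-1\rangle$. Put $\FSYN^\fr_\infty=\colim_d\FSYN^\fr_{2d}$ and $\FSYN^\ornt_\infty=\colim_d\FSYN^\ornt_{2d}$, where the transition maps add $h$.

\begin{thm}\label{thm:fr}
Theorem~\ref{thm:MGL} remains true if the pair $(\MGL,\FSYN_\infty)$ is replaced by $(\1,\FSYN^\fr_\infty)$ or by $(\MSL,\FSYN^\ornt_\infty)$.
\end{thm}

The Hilbert schemes of lci, framed, and oriented points of degree $d$ in $\A^\infty$ map to $\FSYN_d$, $\FSYN_d^\fr$, and $\FSYN_d^\ornt$, and these maps become equivalences on affine schemes after applying $\Lhtp$; see \cite[\S3.5]{EHKSY3} and \cite[\S2.3, \S5.1]{EHKSY1}. Passing to the colimit over $d$, with the notation of \cite[\S1]{BEHKSY}, we get:

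\begin{cor}\label{cor:Hilb}
Theorems~\ref{thm:MGL} and~\ref{thm:fr} hold with $\Hilb^\lci_\infty(\A^\infty)$, $\Hilb^\fr_\infty(\A^\infty)$, and $\Hilb^\ornt_\infty(\A^\infty)$ in place of $\FSYN_\infty$, $\FSYN^\fr_\infty$, and $\FSYN^\ornt_\infty$.
\end{cor}

\begin{rem}\label{rem:plus}
These statements contain \cite[Theorems 1.1, 1.2, 1.4, and 1.5]{BEHKSY}, because the plus construction does not change a loop object $G=\Omega X$, whether in spaces or in Nisnevich sheaves. To see this, recall that $u\colon G\to G^+$ is acyclic, that is, an epimorphism. So $\Maps(G^+,X)\to\Maps(G,X)$ is an inclusion of components, and taking loops gives $\Maps(G^+,G)\simeq\Maps(G,G)$. Hence $u$ has a retraction, and an epimorphism with a retraction is invertible.
\end{rem}

Like \cite{BEHKSY}, we start from \eqref{eq:input-MGL} and \eqref{eq:input-fr}, so the task is to compare stabilization with group completion. In \cite{BEHKSY} this is done by moving field-valued points of the Hilbert scheme into the \'etale locus, using Bertini theorems over infinite and over finite fields. The argument continues with a connectivity criterion of Morel and with the McDuff--Segal theorem \cite{McDuffSegal}, extended to $\infty$-topoi. For $\1$ and $\MSL$ it also needs the identification of $\pi_0$ with the unramified Grothendieck--Witt sheaf, and generators for that sheaf, which in characteristic $2$ rest on theorems of Kato and Geisser--Levine. A further argument removes the plus construction in positive characteristic.

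We replace these steps by one elementary fact, used twice. Over any ring, a framed finite syntomic scheme has a \emph{complement}: it is a summand of one that is cobordant to a multiple of $h$. To find it, one adds the square of a monic polynomial to each equation (Proposition~\ref{prop:complement}). Over a local ring, this fact supplies inverses in $\pi_0$ after stabilization. Over the nodal curve $\A^1/(0\sim1)$, it supplies a complement for the loop that exchanges two copies of a scheme (Lemma~\ref{lem:node}). By Whitehead's theorem, these two properties force the stabilization to be the group completion (Proposition~\ref{prop:telescope}).

Several ingredients have precedents. The closest is Druzhinin's model for framed correspondences \cite[\S3.1]{Druzhinin}, which presents them as open and closed parts of complete intersections with leading terms $x_i^{d_i}$; Proposition~\ref{prop:complement} rests on a presentation of this kind. Changing generators of $I/I^2$ by powers of a monic polynomial is a device of Mohan Kumar \cite{MohanKumar}, and Kass and Wickelgren \cite{KassWickelgren} similarly add terms of high degree to make a map finite. Over infinite fields, another way around the moving lemma of \cite{BEHKSY} appears in Ormsby's work on $\pi_0$ of the motivic sphere \cite{Ormsby}. Proposition~\ref{prop:telescope} is a variant of known criteria for a telescope to be a group completion; compare Segal \cite[\S4]{Segal}, Ramras's conditions on the symmetry loop \cite{Ramras}, and the cyclic permutation condition of \cite[Proposition 2.19]{Robalo}, \cite{Nikolaus}, and \cite[Proposition 5.1]{BEHKSY}. The nodal curve has served as an algebraic circle since Karoubi and Villamayor \cite{KV}. What appears to be new is the use of complements, in particular over that curve, to carry out the whole comparison.

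\subsection*{Conventions}
Rings are commutative, and commutative monoids in spaces are $\mathcal E_\infty$-monoids. The moduli stacks above are defined on all affine schemes, smooth or not, and $\sF(R)$ means $\sF(\Spec R)$. We call $\alpha,\beta\in\sF(R)$ \emph{cobordant}, and write $\alpha\sim\beta$, if they agree in $\pi_0(\Lhtp\sF)(R)$.

\section{A complement lemma}\label{sec:complement}

We first recall how equations give framings; see \cite[\S2.3]{EHKSY1}. Let $R$ be a ring and let $Z\subset\A^n_R$ be a closed subscheme that is finite syntomic over $R$. Its ideal $I\subset R[x_1,\dotsc,x_n]$ is finitely generated, the conormal module $I/I^2$ is locally free of rank $n$, and
\[
\sL_{Z/R}\simeq\bigl[\,I/I^2\to\sO_Z\,dx_1\oplus\dotsb\oplus\sO_Z\,dx_n\,\bigr].
\]
A basis $g=(g_1,\dotsc,g_n)$ of $I/I^2$ identifies the two terms of this complex, and so determines a framing. We denote the resulting object of $\FSYN^\fr(R)$ by $(Z,g)$. The construction commutes with base change and with restriction to open and closed parts of $Z$. Passing to $Z\times0\subset\A^{n+1}_R$ with the basis $(g,x_{n+1})$ adds the identity of $\sO_Z$ to the complex and does not change the framing. Finally, homotopy classes of framings of $Z$ form a torsor under $K_1(Z)$, and changing $g$ by a matrix in $\GL_n(\sO(Z))$ changes the framing by the class of that matrix.

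\begin{lem}\label{lem:equations}
Let $R$ be a ring.
\begin{enumerate}
\item[\rm(i)] Every object of $\FSYN^\fr(R)$ is equivalent to one of the form $(Z,g)$, with $n\geq1$.
\item[\rm(ii)] If $R$ is local, the forgetful maps from $\FSYN^\fr(R)$ to $\FSYN(R)$ and to $\FSYN^\ornt(R)$ are surjective on $\pi_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed the given scheme $Z$ in $\A^n_R$ with $n\geq1$.

(i) As $Z$ is affine and has a framing, $I/I^2$ is stably free. After increasing $n$ it has a basis $g$. The given framing differs from that of $g$ by an element of $K_1(Z)$. After increasing $n$ again, this element comes from $\GL_n(\sO(Z))$, and we change $g$ accordingly.

(ii) The ring $\sO(Z)$ is semilocal, so $I/I^2$ has a basis $g$. Two orientations differ by a unit, so rescaling $g_1$ realizes all of them.
\end{proof}

Let $d_1,\dotsc,d_n\geq1$. A \emph{monic system} of degrees $(d_1,\dotsc,d_n)$ is a tuple $f=(f_1,\dotsc,f_n)$ in $R[x_1,\dotsc,x_n]$ of the form
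\[
f_i=x_i^{d_i}+(\text{terms of total degree}<d_i).
\]
By induction on total degree, the monomials $x_1^{a_1}\dotsm x_n^{a_n}$ with $a_i<d_i$ for all $i$ span the $R$-module $R[x_1,\dotsc,x_n]/(f)$. The zero locus $Z(f)$ is therefore finite over $R$. Being cut out by $n$ equations in $\A^n_R$, it is a relative global complete intersection, hence syntomic \cite[Tag 00SW]{Stacks}, and $f$ is a basis of its conormal module. We put $\phi(f)=(Z(f),f)\in\FSYN^\fr(R)$. For $n=1$, the following computation is contained in \cite[Proposition B.1.4]{EHKSY1}.

\begin{lem}\label{lem:monic}
Let $f$ be a monic system with $n\geq1$ and $d_1$ even. Then $\phi(f)\sim mh$, where $2m=d_1\dotsm d_n$.
\end{lem}

\begin{proof}
If $f'$ is another monic system of the same degrees, then $(1-t)f+tf'$ is a monic system over $R[t]$. So the cobordism class of $\phi(f)$ depends only on the degrees. Call it $c(d_1,\dotsc,d_n)$; we compute it for arbitrary degrees.

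Suppose $d_i\geq2$, and take $f_i=x_i^{d_i-1}(1+x_i)$ and $f_j=x_j^{d_j}$ for $j\neq i$. Then $Z(f)=Z'\sqcup Z''$, where $x_i^{d_i-1}=0$ on $Z'$ and $x_i=-1$ on $Z''$. On $Z'\times\A^1$ the function $1+tx_i$ is a unit, and it deforms the basis element $f_i$ into $x_i^{d_i-1}$. In the conormal module of $Z''$ we have $f_i=(-1)^{d_i-1}(1+x_i)$. Hence
\[
c(\dotsc,d_i,\dotsc)=c(\dotsc,d_i-1,\dotsc)+\langle-1\rangle^{d_i-1}\,c(\dotsc,1,\dotsc),
\]
where multiplication by $\langle-1\rangle$ changes the framing by the class of $-1$ in $K_1$. Since $c(1,\dotsc,1)=\langle1\rangle$, induction gives
\[
c(d_1,\dotsc,d_n)=\sum_{0\leq a_i<d_i}\bigl\langle(-1)^{a_1+\dotsb+a_n}\bigr\rangle .
\]
When $d_1$ is even, the two signs occur equally often.
\end{proof}

\begin{prop}\label{prop:complement}
For every ring $R$ and every $\alpha\in\FSYN^\fr(R)$, there exist $\beta\in\FSYN^\fr(R)$ and $m\geq0$ such that $\alpha+\beta\sim mh$.
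\end{prop}

\begin{proof}
Write $\alpha=(Z,g)$ as in Lemma~\ref{lem:equations}(i), and lift each $g_i$ to a polynomial in $I$. Since $Z$ is finite over $R$, the ideal $I$ contains a monic polynomial $p_i\in R[x_i]$ for each $i$. Multiplying by a power of $x_i$, we may assume that its degree is positive and exceeds the total degree of $g_i$. Set
\[
f_i=p_i^2+g_i .
\]
This is a monic system with even degrees, so $\phi(f)\sim mh$ by Lemma~\ref{lem:monic}.

Moreover $f_i\equiv g_i$ modulo $I^2$, so $I=(f)+I^2$. Thus $I/(f)$ is a finitely generated ideal equal to its own square, and by Nakayama's lemma it is generated by an idempotent. This means that $Z$ is open and closed in $Z(f)$. On $Z$, the basis $f$ of the conormal module coincides with $g$. Hence $\phi(f)\simeq\alpha+\beta$, where $\beta$ is the restriction of $\phi(f)$ to $Z(f)-Z$.
\end{proof}

\section{Telescopes and group completion}\label{sec:telescope}

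Let $M$ be a commutative monoid in spaces, written additively, and let $e\in M$. The \emph{telescope}
\[
\tel_e(M)=\colim\bigl(M\xrightarrow{+e}M\xrightarrow{+e}\dotsb\bigr)
\]
is an $M$-module, with a natural map $\tel_e(M)\to\tel_e(M^\gp)\simeq M^\gp$. For a space $X$, we write $[X,M]$ for the commutative monoid of free homotopy classes of maps. The symmetry homotopy $x+y\simeq y+x$, evaluated at $x=y=a$, is a loop $\tau_a$ based at $a+a$.

\begin{prop}\label{prop:telescope}
Suppose that every point $a\in M$ has the following two properties:
\begin{enumerate}
\item[\rm(a)] in $\pi_0M$, the class of $a$ is a summand of a multiple of $e$;
\item[\rm(b)] in $[S^1,M]$, the class of $\tau_a$ is a summand of a constant loop.
\end{enumerate}
Then $\tel_e(M)\to M^\gp$ is an equivalence.
\end{prop}

\begin{proof}
Let $T=\tel_e(M)$. We first show that $T$ is simple: at each base point, $\pi_1$ acts trivially on $\pi_n$ for all $n\geq1$ (by conjugation when $n=1$). In a product of pointed spaces, loops in one factor act trivially on the homotopy groups of the other. Applying the addition $M\times M\to M$, we find:
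\begin{itemize}
\item[$(*)$] at a base point $u+v$, loops coming from one of $(M,u)$ and $(M,v)$ act trivially on homotopy classes coming from the other.
\end{itemize}

Let $a\in M$, $\gamma\in\pi_1(M,a)$, and $\xi\in\pi_n(M,a)$. By (b) there is a loop $\sigma$, based at some point $b$, such that the pointwise sum $\tau_a+\sigma$ is freely nullhomotopic. This sum is then trivial in $\pi_1(M,(a+a)+b)$, so $\tau_a+b$ is the inverse of $(a+a)+\sigma$. By $(*)$, it follows that $\tau_a+b$ acts trivially on $\eta+b$ for every $\eta\in\pi_n(M,a+a)$. Now the symmetry is a free homotopy from $\xi+a$ to $a+\xi$ in which the base point traverses $\tau_a$, so these two classes differ by the action of $\tau_a$. Therefore
\[
(\xi+a)+b=(a+\xi)+b .
\]
By $(*)$ again, $(\gamma+a)+b$ acts trivially on the right-hand side, hence on the left-hand side. In other words, translation by $a+b$ sends $\gamma\cdot\xi$ and $\xi$ to the same class. This property of a map is preserved by postcomposition and by free homotopy. By (a), applied to $a+b$, it therefore holds for translation by some $me$. Since homotopy groups commute with sequential colimits, $T$ is simple.

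Next we show that every $a\in M$ acts on $T$ by an equivalence. If $X$ is a point or a sphere, compactness identifies $[X,T]$, as a $\pi_0M$-set, with the monoid obtained from $[X,M]$ by inverting $e$. By (a), the action of $a$ on this set is bijective. As $T$ is simple, $[S^n,T]$ is the disjoint union of the groups $\pi_n(T,t)$, one for each component of $T$. So $a\colon T\to T$ is bijective on $\pi_0$ and on all homotopy groups, and Whitehead's theorem applies.

Finally, $M$-modules are functors to spaces from the one-object $\infty$-category $BM$, whose groupoid completion is $B(M^\gp)$. Thus $M^\gp$-modules are exactly the $M$-modules on which $M$ acts by equivalences, and $M^\gp\otimes_M-$ is the reflection onto them. It follows that
\[
T\simeq M^\gp\otimes_MT\simeq\tel_e(M^\gp)\simeq M^\gp.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

For $M=(\Lhtp\FSYN^\fr)(R)$ and $e=h$, condition (a) is Proposition~\ref{prop:complement}. Condition (b) follows from the same proposition over a different ring.

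\begin{lem}\label{lem:node}
Let $R$ be a ring, $M=(\Lhtp\FSYN^\fr)(R)$, and $\alpha\in\FSYN^\fr(R)$. Then $\tau_\alpha$ is a summand of a constant loop in $[S^1,M]$.
\end{lem}

\begin{proof}
Consider the nodal curve
\[
N=\Spec\{f\in R[t]\mid f(0)=f(1)\}.
\]
We first attach a loop to each family over $N$. For a presheaf of spaces $\sG$ on affine $R$-schemes, let $\Lambda\sG$ be the homotopy equalizer of the restrictions $\sG(\A^1_R)\rightrightarrows\sG(R)$ to $0$ and $1$. A point of $\Lambda\sG$ is a section $s$ over $\A^1_R$ together with a path $s_0\simeq s_1$. There are maps
\begin{equation}\label{eq:monodromy}
\sG(N)\longrightarrow\Lambda\sG\longleftarrow\Maps(S^1,\sG(R)),
\end{equation}
natural in $\sG$. The first is pullback along $\A^1_R\to N$. The second sends a loop $\gamma$ based at $x$ to the constant section $x$ together with the path $\gamma$, and it is an equivalence if $\sG$ is $\A^1$-invariant. All three terms preserve products in $\sG$. Taking $\sG=\Lhtp\FSYN^\fr$, we therefore obtain a homomorphism of monoids
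\[
\mu\colon\pi_0(\Lhtp\FSYN^\fr)(N)\to[S^1,M],
\]
which sends families pulled back from $R$ to constant loops.

We claim that $\tau_\alpha$ lies in the image of $\mu$. Glue two copies of $\A^1_R$ by identifying the point $0$ of each with the point $1$ of the other:
\[
\tilde N=\Spec\{(f,g)\in R[t]\times R[t]\mid f(0)=g(1),\ f(1)=g(0)\}.
\]
By Milnor patching \cite[\S2]{Milnor} for $\sO(N)=R[t]\times_{R\times R}R$, the map $\tilde N\to N$ is finite locally free, and its pullback along the surjection $\A^1_R\to N$ is the trivial double cover. In particular it is \'etale. Let $\FET$ be the stack of finite \'etale schemes. The image of $\tilde N$ in $\Lambda\FET$ is the trivial double cover of $\A^1_R$, with its fibers over $0$ and $1$ identified by the transposition. This is also the image of the symmetry loop $\tau_1$ of the one-point scheme $1\in\FET(R)$.

Let $Z$ be the scheme underlying $\alpha$. If $S$ is an affine $R$-scheme and $Y\to S$ is finite \'etale, the cotangent complex of $Y\times_RZ$ over $S$ is the pullback of $\sL_{Z/R}$, so it inherits a framing. The assignment $Y\mapsto Y\times\alpha$ preserves disjoint unions and defines a morphism of presheaves of commutative monoids $\FET\to\FSYN^\fr$ over $R$. It takes $1$ to $\alpha$, hence $\tau_1$ to $\tau_\alpha$. The naturality of \eqref{eq:monodromy} now gives $\mu(\tilde N\times\alpha)=\tau_\alpha$, proving the claim.

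By Proposition~\ref{prop:complement} for the ring $\sO(N)$, there are $\beta\in\FSYN^\fr(N)$ and $m\geq 0$ with $(\tilde N\times\alpha)+\beta\sim mh$. Applying $\mu$, we see that $\tau_\alpha+\mu(\beta)$ is the class of the constant loop at $mh$.
\end{proof}

From now on, $(\sF,e)$ denotes one of the pairs $(\FSYN,1)$, $(\FSYN^\fr,h)$, and $(\FSYN^\ornt,h)$. The telescope of $\coprod_d\sF_d$ splits according to virtual degree:
\[
\tel_e\Bigl(\coprod_d\sF_d\Bigr)\simeq\coprod_{r\in\Z}\colim_{j\gg0}\sF_{r+j\deg e}\simeq\Z\times\sF_\infty .
\]
The last equivalence needs a comment only when $e=h$ and $r$ is odd. In that case, consider the sequence $\sF_0\to\sF_1\to\sF_2\to\dotsb$ that adds $\langle1\rangle$ and $\langle-1\rangle$ in turn. Its even and odd subsequences are both cofinal, and both have transition maps $+h$. The map $\coprod_d\sF_d\to\sF$ thus induces
\begin{equation}\label{eq:comparison}
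\Z\times\sF_\infty\to\tel_e(\sF)\to\sF^\gp .
\end{equation}

\begin{prop}\label{prop:local}
For every local ring $R$, the composite \eqref{eq:comparison} induces an equivalence
\[
\Z\times(\Lhtp\sF_\infty)(R)\simeq(\Lhtp\sF^\gp)(R).
\]
\end{prop}

\begin{proof}
The first map in \eqref{eq:comparison} is an equivalence on connected schemes, in particular on each $\A^n_R$. Telescopes and group completion commute with geometric realization. So it remains to show that $\tel_e(M)\to M^\gp$ is an equivalence for $M=(\Lhtp\sF)(R)$.

The forgetful morphism of commutative monoids $(\Lhtp\FSYN^\fr)(R)\to M$ takes $h$ to $e$ or to $2e$. By Lemma~\ref{lem:equations}(ii), every component of $M$ contains the image of some $\alpha\in\FSYN^\fr(R)$. Conditions (a) and (b) of Proposition~\ref{prop:telescope} depend only on the component of $a$, so they follow from Proposition~\ref{prop:complement} and Lemma~\ref{lem:node}, respectively.
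\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:MGL} and~\ref{thm:fr}]
The functors $\sF$ and $\sF_d$ commute with filtered colimits of rings, since finite syntomic schemes are finitely presented and both $K$-theory and the Picard groupoid commute with such colimits. The same then holds for $\Lhtp(\Z\times\sF_\infty)$ and $\Lhtp\sF^\gp$. Their Zariski stalks at a point $x$ of $X\in\Sm_k$ are therefore their values on $\sO_{X,x}$, and Proposition~\ref{prop:local} shows that
\[
\Lzar\Lhtp(\Z\times\sF_\infty)\to\Lzar\Lhtp\sF^\gp
\]
is an equivalence on stalks. It is thus an equivalence, because sheaves on a noetherian space of finite Krull dimension are hypercomplete \cite[Corollaries 7.2.1.12 and 7.2.4.17]{HTT}.

By \eqref{eq:input-MGL} and \eqref{eq:input-fr}, the target is the infinite loop space of $\MGL$, $\1$, or $\MSL$. In particular the source is an $\A^1$-invariant Nisnevich sheaf. It receives a motivic equivalence from $\Z\times\sF_\infty$, so it is $\Lmot(\Z\times\sF_\infty)$. The statement about $k$-points follows because Zariski sheafification does not change sections over $\Spec k$.
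\end{proof}

\end{document}
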